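\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divisor}{div}

\newtheorem*{RatConj}{Rational Conjecture}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residues and equisingular moduli]{Residues and the equisingular moduli of a rational surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
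Wahl computed the number of equisingular moduli of a rational surface singularity with sufficiently negative graph by means of a ``hard vanishing theorem.'' We deduce that theorem from the residue theorem on $\mathbb P^1$ and the non-degeneracy of the intersection form (Theorem \ref{hard}). The same residue relation proves his sharper theorem, in which two curves may violate the negativity condition, and it allows those curves to lie anywhere in the graph (Theorem \ref{main}).
\end{abstract}
\maketitle

\section{Introduction}

Wahl proposed in \cite{mu} a topological bound for the number of equisingular moduli of a rational singularity.

\begin{RatConj}
Let $(X,E)\rightarrow (V,0)$ be the minimal good resolution of a complex rational surface singularity. Put $S=\Theta_X(-\log E)$ and $L=\wedge^2S=\cO_X(-K_X-E)$. Then $h^1(S)\leq h^1(L)$, and equality holds exactly when $(V,0)$ is quasi-homogeneous.
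\end{RatConj}

In \cite{W} he determined $h^1(S)$, and so verified the conjecture, for graphs which are negative enough. For an exceptional curve $E_i$, write $d_i=-E_i\cdot E_i$ and let $t_i$ be the number of its neighbors. The \emph{ends} are the curves with $t_i=1$; let $r$ be their number and $E'$ the sum of all the other curves. Let $t_i'$ count the neighbors of $E_i$ which lie in $E'$. The basic condition is
\[
(**)\qquad d_i\geq t_i+t_i'-2\quad\text{for all } i.
\]
The purpose of this paper is to give short proofs of the two main theorems of \cite{W}. The first is the ``hard vanishing theorem'' \cite[Theorem 4.5]{W}.

\begin{theorem*}[\ref{hard}]
If a rational singularity satisfies $(**)$, then
\[
H^1(S(-E')\otimes\cO_E)=0.
\]
\end{theorem*}

The second is \cite[Theorem 7.9]{W}, which is contained in case (2) of the following.

\begin{theorem*}[\ref{main}]
Let $(V,0)$ be a rational singularity. Assume either that
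\begin{enumerate}
\item $(**)$ holds, or that
\item the fundamental cycle is reduced, and $d_i\geq t_i+t_i'-3$ for all $i$, with equality for at most two curves.
\end{enumerate}
Then $H^1(S(-E'))=0$, $h^1(S)=h^1(S\otimes\cO_E)$, and the Rational Conjecture holds for $(V,0)$.
\end{theorem*}

In \cite{W} the two curves in (2) must be joined by a string, and (1) is treated only with a further hypothesis such as reducedness of the fundamental cycle.

The idea is to dualize. The space $H^1(S(-E')\otimes\cO_E)$ is dual to a space of logarithmic $1$-forms on $E$ twisted by $N=K_X+E+E'$, and $(**)$ says precisely that $N$ has degree $\leq0$ on every curve. So the twist can be discarded. The residues of an untwisted form define a cycle orthogonal to every $E_i$, hence are zero, and this forces the form to be zero. In case (2), $N$ may have degree $1$ on two curves. On each of these the residue turns out to have two zeros, so it vanishes as well.

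The proof in \cite[\S\S5--7]{W} writes out the sections of $S(-E')$ on each curve in coordinates. It matches them by an induction over subtrees of two types, and then uses a second induction to pass from $E$ to $X$. None of these steps is needed here.

The Rational Conjecture has recently been proved in general, by Park--Shin \cite{PS} using the index-one cover, and by Beke--Park--Shin--Stipsicz \cite{BPSS} using logarithmic connections. Case (1) follows from either proof together with \cite[Proposition 4.4]{W}. The shortest earlier route to Theorem \ref{hard} that we know is to specialize \cite[\S2.2]{BPSS}, written for graphs with at least two nodes, to the case $(**)$. That route combines Giraud's cohomology formula, a connection on $L(-E')$, Deligne's comparison theorem and a spectral sequence. It also does not give the vanishing in case (2): the bound obtained in \cite{BPSS} is $h^1(S(-E'))\leq h^1(L(-E'))$, and the right side can then be non-zero (see \cite[Remark 7.7]{W}).

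\begin{remark*}
Our tools are classical. The link between residues and the intersection matrix is familiar from the residue sequence on a resolution (compare \cite[\S1]{w85}). For chains and cycles, that matrix appears through coordinate computations in \cite[Lemma 2.5]{W} and \cite[\S2]{PSt}. Twisting by nef line bundles goes back to Lipman \cite{Lip}, and Park--Shin \cite{PSt} use it, as we do, to pass from a cycle to $X$. The deduction of the Rational Conjecture from the vanishing theorem is Wahl's; we include a short version so that no result of \cite{W} is assumed. What is new is the residue proof of the vanishing on $E$.
\end{remark*}

Section 2 proves the hard vanishing theorem, and Section 3 treats the curves with $d=t+t'-3$. Section 4 passes from $E$ to $X$, and Section 5 computes $h^1(S)$.

\section{Logarithmic forms on $E$}

Throughout, $(V,0)$ is a complex rational singularity and $X$ is a germ along $E$, so that cohomology on $X$ means the limit over neighborhoods of $E$. Recall that $E$ is a tree of smooth rational curves with all $d_i\geq2$, that its intersection form is negative definite, and that $H^2$ of a coherent sheaf vanishes. We write $\cF|_B$ for $\cF\otimes\cO_B$, and $\Omega=\Omega^1_X(\log E)=S^*$.

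The dualizing sheaf of $E$ is $\cO_E(K_X+E)$, so Serre duality gives
\begin{equation}\label{dual}
H^1(S(-E')|_E)^*\cong H^0(\Omega(N)|_E),\qquad N=K_X+E+E'.
\end{equation}
By adjunction $(K_X+E)\cdot E_i=t_i-2$, whence
\begin{equation}\label{deg}
N\cdot E_i=
\begin{cases}
t_i+t_i'-2-d_i&\text{if } E_i\subset E',\\
t_i'-1\leq0&\text{if $E_i$ is an end.}
\end{cases}
\end{equation}

Let $\Sigma_i$ be the divisor of the $t_i$ intersection points on $E_i$. Taking the residue along $E_i$ gives the exact sequence
\begin{equation}\label{res}
0\rightarrow K_{E_i}(\Sigma_i)\rightarrow\Omega|_{E_i}\xrightarrow{\ \res_i\ }\cO_{E_i}\rightarrow0.
\end{equation}
At a point where $E_i=\{y=0\}$ meets $E_j=\{x=0\}$, the values of $\res_i$ and $\res_j$ are the coefficients of $dy/y$ and $dx/x$. Thus $\res_j$ is defined at that point for any section of $\Omega|_{E_i}$, and on $K_{E_i}(\Sigma_i)$ it is the usual residue of a $1$-form.

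\begin{lemma}\label{rel}
Let $\omega\in H^0(\Omega|_{E_i})$, and let $c_i$ be the constant $\res_i\omega$. For each neighbor $E_j$, let $c_j$ be the value of $\res_j\omega$ at $E_i\cap E_j$. Then, summing over the neighbors,
\[
-d_ic_i+\sum_jc_j=0.
\]
\end{lemma}

\begin{proof}
Take a non-zero function $f$ in the maximal ideal of $\cO_{V,0}$, and let $m>0$ be its order along $E_i$. The meromorphic section
\[
\eta=\omega-\frac{c_i}{m}\,\frac{df}{f}
\]
of $\Omega|_{E_i}$ is killed by $\res_i$, so it is a meromorphic $1$-form on $E_i$. Near a point where $E_i=\{y=0\}$, write $f=y^mg$. Then
\[
\eta=\Bigl(\omega-c_i\frac{dy}{y}\Bigr)-\frac{c_i}{m}\,\frac{dg}{g}.
\]
The first term has residue $c_j$ at $E_i\cap E_j$ and is regular at other points. The residue of $dg/g$ is the local intersection number of $E_i$ with $\divisor(f)-mE_i$. These numbers add up to $md_i$, because $\divisor(f)\cdot E_i=0$. The assertion is therefore the residue theorem for $\eta$.
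\end{proof}

Let $B\leq E$ be a connected cycle. As $B$ is a tree of rational curves, a line bundle on $B$ is determined by its degrees. If these are all $\geq0$, the bundle therefore has a section whose zeros are finitely many smooth points of $E$. We call such a section \emph{general}.

\begin{theorem}\label{hard}
One has $H^0(\Omega|_E)=0$. If $(**)$ holds, then
\[
H^1(S(-E')|_E)=0.
\]
\end{theorem}

\begin{proof}
Let $\omega\in H^0(\Omega|_E)$ have residue $c_j$ along $E_j$. Lemma \ref{rel} says that $(\sum c_jE_j)\cdot E_i=0$ for all $i$, so all $c_j$ are $0$. By \eqref{res}, $\omega|_{E_i}$ is then a $1$-form on $\mathbb P^1$ without poles. Hence $\omega=0$.

If $(**)$ holds, then $N\cdot E_i\leq0$ for all $i$, by \eqref{deg}. Multiplication by a general section of $\cO_E(-N)$ embeds $H^0(\Omega(N)|_E)$ in $H^0(\Omega|_E)=0$. Now apply \eqref{dual}.
\end{proof}

\begin{remark}
The proof shows where the characteristic enters. Lemma \ref{rel} is valid in characteristic $p$ (take for $f$ a rational function with $m=1$). So Theorem \ref{hard} holds whenever $p$ does not divide the determinant of the intersection matrix. In the counterexample \cite[Example 8.7]{W}, that determinant is $\pm4p^3(p-1)$. We do not otherwise treat the characteristic $p$ results of \cite[\S\S8--9]{W}.
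\end{remark}

\section{Curves with $d=t+t'-3$}

We use a standard consequence of negative definiteness (see \cite{Mum}). Let $B\leq E$ be connected, and let $D\neq0$ be a $\Q$-cycle supported on $B$ with $D\cdot E_i\leq0$ for all $E_i\subset B$. Then $D$ has positive coefficient on every curve of $B$.

\begin{definition}
A \emph{branch} at a curve $E_0$ is a connected component of the cycle $E-E_0$. A branch is \emph{negative} if $N$ has degree $\leq0$ on all of its curves and degree $<0$ on at least one.
\end{definition}

\begin{proposition}\label{branch}
Suppose that $N\cdot E_i\leq1$ for all $i$, and that every curve with $N\cdot E_i=1$ has at least two negative branches. Then $H^0(\Omega(N)|_E)=0$.
\end{proposition}

\begin{proof}
Let $s$ be a section, and put $s_i=\res_is\in H^0(\cO_{E_i}(N))$. Given a connected $B\leq E$ on which $N$ has degrees $\leq0$, choose a general section $\sigma$ of $\cO_B(-N)$. Then $\sigma s$ is a section of $\Omega|_B$, with constant residues $c_i=\sigma s_i$ along the curves $E_i\subset B$. Put $D=\sum_{E_i\subset B}c_iE_i$. We make two choices of $B$.

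First suppose $N\cdot E_0=1$, and let $B$ be a negative branch meeting $E_0$ at $P$. With $c_0=\sigma(P)s_0(P)$, Lemma \ref{rel} gives
\[
D\cdot E_i=-c_0\,(E_0\cdot E_i)\qquad\text{for all }E_i\subset B.
\]
If $c_0\neq0$, these equations make $D/c_0$ a non-zero $\Q$-cycle to which the fact above applies, so no $c_i$ is $0$. But $s_i=0$ on a curve with $N\cdot E_i<0$, and $B$ contains such a curve. Therefore $s_0(P)=0$. There are two such points $P$, and $s_0$ is a section of a line bundle of degree $1$. Hence $s_0=0$.

Next let $B$ be a connected component of the union of the curves with $N\cdot E_i\leq0$. We have just seen that $s_j=0$ for every curve $E_j$ outside $B$ which meets it. So Lemma \ref{rel} gives $D\cdot E_i=0$ for all $E_i\subset B$, and $D=0$.

Thus all the $s_i$ vanish. By \eqref{res}, $s|_{E_i}$ is a section of $K_{E_i}(N)$, which has negative degree. Hence $s=0$.
\end{proof}

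Recall that the fundamental cycle is reduced exactly when $E\cdot E_i\leq0$, that is $d_i\geq t_i$, for all $i$.

\begin{corollary}\label{two}
Suppose that $d_i\geq t_i$ and $d_i\geq t_i+t_i'-3$ for all $i$, with equality in the second condition for at most two curves. Then $H^1(S(-E')|_E)=0$.
\end{corollary}

\begin{proof}
By \eqref{deg}, $N\cdot E_i\leq1$ for all $i$, with equality for at most two curves. Let $E_0$ be such a curve. From $d_0=t_0+t_0'-3\geq t_0$ we get $t_0'\geq3$, so at least three branches at $E_0$ contain curves of $E'$. At least two of them contain no curve with $N\cdot E_i=1$. Each of these two contains an extremal curve $E_i$ of the tree $E'$, and there $t_i'=1$ and $N\cdot E_i=t_i-1-d_i<0$. So both are negative. Apply Proposition \ref{branch} and \eqref{dual}.
\end{proof}

\begin{remark}
One negative branch would not suffice. In \cite[Example 7.8]{W}, where the vanishing fails, three nodes in a row have $N\cdot E_i=1$, and the middle one has just one negative branch.
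\end{remark}

\section{Passing from $E$ to $X$}

A line bundle $M$ on $X$ is \emph{nef} if $M\cdot E_i\geq0$ for all $i$.

\begin{lemma}\label{nef}
Let $\cF$ be a vector bundle on $X$ or on $E$ with $H^1(\cF)=0$. If $M$ is nef, then $H^1(\cF\otimes M)=0$. In particular, $H^1(M)=0$.
\end{lemma}

\begin{proof}
By rationality and the exponential sequence, a line bundle on $X$ is determined by its degrees. So $M\cong\cO_X(H)$, where $H$ is a union of small disks transverse to $E$ at smooth points. The cokernel of $\cF\hookrightarrow\cF(H)$ is supported on $H$, and so has no $H^1$.
\end{proof}

\begin{proposition}\label{reduced}
If the fundamental cycle is reduced and $H^1(S(-E')|_E)=0$, then $H^1(S(-E'))=0$.
\end{proposition}

\begin{proof}
Since $\cO_X(-E)$ is nef, Lemma \ref{nef} gives $H^1(S(-E'-kE)|_E)=0$ for all $k\geq0$. These sheaves are the successive quotients of the $E$-adic filtration of $S(-E')$. The theorem on formal functions completes the proof.
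\end{proof}

Under $(**)$ one can drop the hypothesis on the fundamental cycle. The case $M=\cO_X$ of the next result is known (compare \cite[\S1]{w85}). The homotopy in its proof is the standard one for logarithmic complexes \cite[\S2]{EV}, which also underlies \cite[\S2.2]{BPSS}.

\begin{proposition}\label{general}
If $M$ is nef, then $H^1(\Omega\otimes M)=0$. In particular, $(**)$ implies $H^1(S(-E'))=0$.
\end{proposition}

\begin{proof}
As $S$ has rank $2$, one has $S\cong\Omega\otimes L$ and $S(-E')\cong\Omega(-N)$. So the second assertion follows from the first, and by Lemma \ref{nef} we need only show that $H^1(\Omega)=0$. The space $H^1(\Omega|_E)$ is dual to $H^0(S(K_X+E)|_E)=H^0(\Omega|_E)$, which is $0$ by Theorem \ref{hard}. It remains to prove that $H^1(\Omega(-E))=0$.

The complex
\[
0\rightarrow\cO_X(-E)\xrightarrow{\ d\ }\Omega(-E)\xrightarrow{\ d\ }K_X\rightarrow0
\]
is exact at every point of $E$. Indeed, take local coordinates in which $E$ is $y=0$ or $xy=0$. The Lie derivative along $y\,\partial/\partial y$ is homotopic to $0$, by Cartan's formula. It is also bijective on each term: in a logarithmic basis all coefficients are divisible by $y$, and it multiplies $x^ay^b$ by $b$.

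We may therefore take the cohomology sequence on the topological space $E$. Here $H^1(\cO_X(-E))=0$, because $H^1(\cO_X)=0$ and $H^0(\cO_E)=\C$. Also $H^1(K_X)=0$, because $K_X\cdot E_i=d_i-2\geq0$. Hence $H^1(\Omega(-E))=0$.
\end{proof}

\section{The number of equisingular moduli}

We need three published facts about quasi-homogeneity, all of which are also used in \cite{W}.
\begin{enumerate}
\item[(a)] A normal surface singularity is quasi-homogeneous if its local ring has a derivation which preserves the maximal ideal $\m$ and is not nilpotent on $\m/\m^2$ (Scheja--Wiebe \cite{SW}; see also \cite[\S3]{w85}).
\item[(b)] For a quasi-homogeneous singularity other than a cyclic quotient, the Euler vector field gives an exact sequence $0\rightarrow\cO_X\rightarrow S\rightarrow L\rightarrow0$ \cite[Proposition 3.1]{mu}.
\item[(c)] The graph of a quasi-homogeneous singularity is a chain or is star-shaped \cite{OW}.
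\end{enumerate}
Put $\delta=1$ if the graph is star-shaped, and $\delta=0$ otherwise.

\begin{proposition}\label{count}
Suppose that $E$ is not a chain and $H^1(S(-E'))=0$. Then
\[
h^1(S)=h^1(S|_E)=r-4+\delta,
\]
and the Rational Conjecture holds for $(V,0)$.
\end{proposition}

\begin{proof}
The surjections $H^1(S)\rightarrow H^1(S|_E)\rightarrow H^1(S|_{E'})$ have injective composite, so both are isomorphisms. Dualizing \eqref{res} gives
\[
0\rightarrow\cO_{E_i}\rightarrow S|_{E_i}\rightarrow\cO_{\mathbb P^1}(2-t_i)\rightarrow0,
\]
where $1$ maps to $y\,\partial/\partial y$ for any local equation $y$ of $E_i$. If $E_i\subset E'$, both line bundles have degree $\leq0$, so a section of $S|_{E_i}$ with a zero vanishes identically. Fix a curve $E_0$ with $t_0\geq3$. As $E'$ is connected, $H^0(S|_{E'})$ injects into $H^0(S|_{E_0})=\C\cdot y\,\partial/\partial y$. Thus $\epsilon=h^0(S|_{E'})$ is $0$ or $1$.

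Since $E$ is a tree, $L\cdot E'=\sum_{t_i\geq2}(2-t_i)=2-r$. Riemann--Roch on $E'$ gives $\chi(S|_{E'})=4-r$ and $\chi(L|_{E'})=3-r$. Hence
\begin{equation}\label{ineq}
h^1(S)=r-4+\epsilon\ \leq\ r-3\ \leq\ h^1(L|_{E'})\ \leq\ h^1(L).
\end{equation}

Suppose $\epsilon=1$. By the vanishing hypothesis there is a $\xi\in H^0(S)$ which restricts to $y\,\partial/\partial y$ on $E_0$. If $0\neq f\in\m$ has order $m$ along $E_0$, then $\xi f-mf$ has order $>m$, so $\xi f$ has order exactly $m$. Choose $f$ with $m$ minimal. Elements of $\m^2$ have order $\geq2m$, so no $\xi^kf$ lies in $\m^2$. By (a), $(V,0)$ is quasi-homogeneous.

In particular, equality throughout \eqref{ineq} implies quasi-homogeneity. Conversely, if $(V,0)$ is quasi-homogeneous, then (b) and $H^1(\cO_X)=0$ give $h^1(S)=h^1(L)$.

Finally, $\epsilon=1$ implies $\delta=1$, by (c). If $\delta=1$, then $E'-E_0$ consists of strings of curves with $t_i=2$. On these $S$ is trivial, so the section on $E_0$ extends to $E'$, and $\epsilon=1$.
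\end{proof}

\begin{theorem}\label{main}
Let $(V,0)$ be a rational singularity. Assume either that
\begin{enumerate}
\item $(**)$ holds, or that
\item the fundamental cycle is reduced, and $d_i\geq t_i+t_i'-3$ for all $i$, with equality for at most two curves.
\end{enumerate}
Then $H^1(S(-E'))=0$, $h^1(S)=h^1(S|_E)$, and the Rational Conjecture holds for $(V,0)$. Unless $E$ is a chain, $h^1(S)=r-4+\delta$.
\end{theorem}

\begin{proof}
The vanishing is Proposition \ref{general} in case (1). In case (2) it follows from Corollary \ref{two} and Proposition \ref{reduced}. If $E$ is not a chain, Proposition \ref{count} gives the rest. If $E$ is a chain, then $(V,0)$ is a cyclic quotient, hence quasi-homogeneous, and $L$ is nef. So $H^1(L)=0$ by Lemma \ref{nef}, while $H^1(S)=H^1(\Omega\otimes L)$ and its quotient $H^1(S|_E)$ vanish by Proposition \ref{general}.
\end{proof}

\end{document}
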